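\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\veps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\etal}{\emph{et al.}}

\title{\textbf{A Short Proof that Euclidean $k$-Median\\ is Hard to Approximate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Euclidean $k$-median problem, one places $k$ centers anywhere in $\R^d$ so as to minimize the total distance from the input points to their nearest centers. Bhattacharya, Goyal, and Jaiswal proved that, under the Unique Games Conjecture, this problem is hard to approximate within some constant factor greater than one. We give a proof of under two pages that assumes only $\mathsf{P}\neq\NP$. It is a deterministic reduction from Vertex Cover, and all of its geometry lies in one elementary inequality that holds for every cluster and every center.

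Applied to hypergraphs, the same argument raises the known $\NP$-hardness factor from $1.015$ to $1.028$. It also shows that Euclidean $k$-median and $k$-means stay hard to approximate when $\beta k$ centers are allowed, for every constant $\beta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the following problem.

\begin{definition}[Euclidean $k$-median]
The input is a finite set $\X\subset\R^d$ and a positive integer $k$. The task is to choose a set $C\subset\R^d$ of at most $k$ centers that minimizes $\Phi(C,\X)=\sum_{x\in\X}\min_{c\in C}\|x-c\|$. The minimum is denoted by $\OPT(\X,k)$.
\end{definition}

\noindent
Squaring the distances gives the Euclidean $k$-means problem. There the best center of a cluster is its centroid, so the cost of a cluster has an explicit formula. For $k$-median no such formula is available, and this makes lower bounds harder to prove. Awasthi \etal~\cite{ACKS} showed that $k$-means is hard to approximate and asked about $k$-median. The main theorem of Bhattacharya, Goyal, and Jaiswal~\cite{BGJ} answers their question: under the Unique Games Conjecture (UGC), there is an $\veps>0$ for which $k$-median has no efficient $(1+\veps)$-approximation. We give a short proof of that theorem, in a form that does not need the conjecture.

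\begin{theorem}[Main Theorem]\label{thm:main}
It is $\NP$-hard to approximate Euclidean $k$-median within a factor of $1.002$.
\end{theorem}

The proof occupies Sections~\ref{sec:facts}--\ref{sec:cluster}. The only outside result it uses is that Vertex Cover is hard to approximate on graphs of bounded degree.

The argument has two further consequences, which the main proof does not depend on. The first concerns algorithms that may open extra centers.

\begin{definition}[Bi-criteria approximation]
An $(\alpha,\beta)$-approximation algorithm runs in polynomial time and returns at most $\beta k$ centers whose cost is at most $\alpha$ times the optimum for $k$ centers.
\end{definition}

\noindent
Under UGC, $(1+\veps,\beta)$-approximations with small $\veps$ are excluded in~\cite{BGJ} for $\beta<1.015$ ($k$-median) and for $\beta<1.28$ ($k$-means). That paper leaves open the range $\beta\ge 2$, and asks whether a single $\beta$ could suffice for all $\veps$. We settle both questions.

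\begin{theorem}\label{thm:bicriteria}
For every constant $\beta\ge1$ there is an $\veps>0$ such that, unless $\mathsf{P}=\NP$, neither Euclidean $k$-median nor Euclidean $k$-means has a $(1+\veps,\beta)$-approximation algorithm.
\end{theorem}

\noindent
The second consequence comes from starting with a harder covering problem.

\begin{theorem}\label{thm:factor}
It is $\NP$-hard to approximate Euclidean $k$-median within a factor of $1.028$.
\end{theorem}

\noindent
\underline{\it Dimensionality reduction}: Our reductions are deterministic and produce points of high dimension. By~\cite{MMR}, a random projection to $O(\log(k/\xi)/\xi^2)$ dimensions preserves the cost of every partition into $k$ clusters up to a factor $1+\xi$, with probability at least $0.9$. So under randomized reductions the hardness persists in dimension $O(\log k)$.

\subsection{Related Work}

Awasthi \etal~\cite{ACKS} reduced Vertex Cover on triangle-free graphs to $k$-means by sending each edge to its indicator vector. We use the same map. Lee, Schmidt, and Wright~\cite{LSW} simplified that proof by starting from the $4$-regular instances of Chleb\'ik and Chleb\'ikov\'a~\cite{CC}, and we start from these too. Cohen-Addad and Karthik~\cite{CK} obtained better factors by reducing from vertex coverage with no restriction on the degrees.

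The work closest to ours is that of Cohen-Addad, Karthik, and Lee~\cite{CKL}. Independently of~\cite{BGJ}, they proved that Euclidean $k$-median is $\NP$-hard to approximate within $1.015$ under randomized reductions, which is the best earlier factor that we know of. They build a general framework that turns coverage problems into clustering problems, and note that it also accepts weaker gaps. For the factor $1.015$ they supply it with a new analysis of a multilayered PCP, followed by a randomized step that makes the instances dense. From this line of work we take the idea of using many more points than centers.

Recently, Karthik and Minzer~\cite{KM} proved running time lower bounds for both objectives. They reach $k$-median through $k$-means. After analyzing the $k$-means instance, they give each point a long private coordinate, show that centers gain little from these coordinates, and apply a Taylor expansion.

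Replacing each vertex by many copies, as we shall do, is a standard device; see for example~\cite{GL}. It is used in~\cite{KM} to make codegrees small relative to degrees while preserving coverage, and it has the same role in our Section~\ref{sec:bicriteria}.

\subsection{Comparison with~\cite{BGJ} and Technical Contribution}

In the instances of~\cite{BGJ} an average cluster has constant size, so the cost of a cluster must be known to within a small additive constant. This leads to a classification of non-star graphs, two decomposition procedures, a case analysis on the sizes of two matchings, and a separate treatment of single-edge clusters. The resulting vertex cover has size about $1.95k$, which is why a Vertex Cover gap close to $2$ is needed.

We first replace every vertex by $t$ copies. This multiplies the number of points by $t^2$ and the number of centers by only $t$, so any constant error per cluster becomes affordable. Our contribution is a direct estimate of this accuracy (Lemma~\ref{lem:cluster}). Up to lower-order terms, a cluster with $r$ edges and maximum degree $\Delta$ costs at least
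\[
\Delta+\sqrt2\,(r-\Delta),
\]
wherever its center is. In words, the edges of the largest star pay $1$ each and all other edges pay $\sqrt2$. The estimate rests on one application of the Cauchy--Schwarz inequality. We never locate a median or distinguish types of clusters. We also need no triangle-freeness, no special PCP, no random construction, and no hardness result for $k$-means.

\section{Useful Facts and Inequalities}\label{sec:facts}

For a finite set $W$, let $(b_v)_{v\in W}$ be the standard basis of $\R^W$. The first fact says that a center has only one unit of closeness to share among the basis vectors.

\begin{fact}\label{fact:share}
Let $c\in\R^W$, and put $q_v=\max\{0,\,1-\|b_v-c\|^2\}$ for $v \in W$. Then $\sum_{v\in W}q_v\le1$.
\end{fact}
\begin{proof}
Suppose that exactly $r$ of the $q_v$ are positive. Each of these equals $2c_v-\|c\|^2$. By Cauchy--Schwarz, their sum is at most $2\sqrt r\,\|c\|-r\|c\|^2=1-(1-\sqrt r\,\|c\|)^2$.
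\end{proof}

\noindent
The second fact converts squared distances to distances. The main proof uses it with $z=2$.

\begin{fact}\label{fact:root}
For $z\ge2$ and $q,h\in[0,1]$, we have $\sqrt{z-q-h}\ge\sqrt z-(\sqrt z-\sqrt{z-1})\,q-h$.
\end{fact}
\begin{proof}
For $h=0$, the left side is concave in $q$, the right side is linear, and they agree at $q=0$ and $q=1$. In general, $\sqrt{z-q}-\sqrt{z-q-h}=h/(\sqrt{z-q}+\sqrt{z-q-h})\le h$, since $z-q\ge1$.
\end{proof}

\section{Inapproximability of Euclidean $k$-Median}\label{sec:main}

Let $\tau(G)$ be the size of a smallest vertex cover of $G$. We reduce from the following problem.

\begin{theorem}[{\cite{CC}; see~\cite[Theorem 2]{LSW}}]\label{thm:vc}
Given a $4$-regular graph $G$ with $m$ edges and a positive integer $s\le m$, it is $\NP$-hard to distinguish $\tau(G)\le s$ from $\tau(G)\ge s+m/200$.\footnote{The gap stated in~\cite{LSW} is $n/(4\mu+12)$, where $\mu\le21.7$ and $n=m/2$ is the number of vertices. Our proof does not use regularity, and any gap $\Omega(m)$ would give some constant in Theorem~\ref{thm:main}.}
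\end{theorem}

\begin{quote}
\textit{Construction.} Fix a constant $0<\eta\le1/2$, and let $t=\lceil50/\eta^5\rceil$. Form the graph $G_t$ by replacing each vertex of $G$ with $t$ copies, and each edge $uv$ with all $t^2$ edges between a copy of $u$ and a copy of $v$. Let $W$ be its vertex set. Each edge $e=uv$ of $G_t$ gives a point $x_e=b_u+b_v\in\R^W$. The instance consists of the set $\X$ of these $N=mt^2$ points and the number $k=st$.
\end{quote}

\begin{theorem}\label{thm:reduction}
Let $G$ be a graph with $m$ edges, let $1\le s\le m$, and let $\delta>0$.
\begin{enumerate}
\item If $\tau(G)\le s$, then $\OPT(\X,k)\le N$.
\item If $\tau(G)\ge s+\delta m$, then $\OPT(\X,k)\ge\bigl(1+(\sqrt2-1)\delta-3\eta\bigr)N$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The construction takes polynomial time. Apply it to the instances of Theorem~\ref{thm:vc}, with $\delta=1/200$ and $\eta=10^{-5}$. By Theorem~\ref{thm:reduction}, the optimum is at most $N$ in the first case and at least $1.00204\,N$ in the second.
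\end{proof}

\noindent
We now prove the two parts of Theorem~\ref{thm:reduction}.

\subsection{Completeness}

Take a vertex cover of $G$ of size at most $s$, and open a center at $b_u$ for every copy $u$ of a vertex in the cover. This uses at most $k$ centers. Each point $b_u+b_v$ of $\X$ has a center at $b_u$ or at $b_v$, and both are at distance $1$ from it. So the cost is at most $N$.

\subsection{Soundness}

For a set $F$ of edges, let $\Delta(F)$ be the largest number of them that share a vertex. The following lemma is proved in Section~\ref{sec:cluster}.

\begin{lemma}\label{lem:cluster}
For every set $F$ of edges on $W$, every $c\in\R^W$, and every $0<\eta\le1/2$,
\[
\sum_{e\in F}\|x_e-c\|\ \ge\ (\sqrt2-2\eta)\,|F|-(\sqrt2-1)\,\Delta(F)-\frac{50}{\eta^4}.
\]
\end{lemma}

Let $C$ be any set of at most $k$ centers. Assigning each point to a nearest center splits the edges of $G_t$ into at most $k$ nonempty clusters $F_i$. From each $F_i$ pick a vertex that lies on $\Delta(F_i)$ of its edges, and let $S$ be the set of picked vertices. Let $U$ be the number of edges of $G_t$ with no endpoint in $S$. The clusters are disjoint, so $\sum_i\Delta(F_i)\le N-U$. Also $50k/\eta^4\le\eta st^2\le\eta N$ by the choice of $t$. Summing the lemma over the clusters therefore gives
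\begin{equation}\label{eq:total}
\Phi(C,\X)\ \ge\ (\sqrt2-3\eta)N-(\sqrt2-1)(N-U)\ =\ (1-3\eta)N+(\sqrt2-1)\,U .
\end{equation}

To bound $U$, choose one copy $v'$ of each vertex $v$ of $G$, uniformly and independently. Take all vertices $v$ with $v'\in S$, and add one endpoint of every edge $uv$ of $G$ with $u',v'\notin S$. The result is always a vertex cover of $G$, and its expected size is at most $|S|/t+U/t^2$. Since $|S|\le st$, we get
\[
s+\delta m\ \le\ \tau(G)\ \le\ s+U/t^2 .
\]
Thus $U\ge\delta N$, and~\eqref{eq:total} gives the second part of Theorem~\ref{thm:reduction}.

\section{$1$-Median Cost of an Arbitrary Graph}\label{sec:cluster}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Call an edge $e=uv$ of $F$ \emph{bad} if $\|x_e-c\|<\sqrt2$ and $c_u,c_v>\eta$. If there is a bad edge, then $\|c\|<2\sqrt2$ by the triangle inequality, so at most $8/\eta^2$ coordinates of $c$ exceed $\eta$. Every bad edge joins two of these coordinates. Hence there are at most $32/\eta^4$ bad edges.

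Define the numbers $q_v\in[0,1]$ as in Fact~\ref{fact:share}, and write each edge as $e=uv$ with $c_u\ge c_v$. If $e$ is not bad, then either $\|x_e-c\|^2\ge2$, or else $c_v\le\eta$ and
\[
\|x_e-c\|^2\ =\ \|b_u-c\|^2+1-2c_v\ \ge\ 2-q_u-2\eta .
\]
In both cases, by Fact~\ref{fact:root},
\begin{equation}\label{eq:edge}
\|x_e-c\|\ \ge\ \sqrt2-2\eta-(\sqrt2-1)\,q_u .
\end{equation}
Now add up~\eqref{eq:edge} over all edges of $F$. A bad edge violates it by at most $\sqrt2$, so the bad edges cause a total loss of at most $32\sqrt2/\eta^4<50/\eta^4$. Each vertex plays the role of $u$ for at most $\Delta(F)$ edges, so by Fact~\ref{fact:share} the terms $q_u$ add up to at most $\Delta(F)$. This gives the stated bound.
\end{proof}

\noindent
The proof of the Main Theorem is now complete.

\section{Bi-criteria Hardness and a Larger Factor}\label{sec:bicriteria}

For Theorems~\ref{thm:bicriteria} and~\ref{thm:factor} we run the same argument on $z$-uniform hypergraphs, in which every edge has $z$ vertices. A vertex set \emph{misses} an edge if it contains none of the vertices of that edge. We use two known results.

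\begin{theorem}[{\cite{DGKR}; for the degree bound see~\cite[Section 2]{GL}}]\label{thm:dgkr}
For all $z\ge3$ and $\xi>0$ there is a constant $D$ such that, for $z$-uniform hypergraphs $H$ with $n$ vertices and maximum degree at most $D$, it is $\NP$-hard to distinguish $\tau(H)\le(1+\xi)n/(z-1)$ from $\tau(H)\ge(1-\xi)n$.
\end{theorem}

\begin{theorem}[{\cite[Section 4]{CKL}}]\label{thm:ckl}
For every $\xi>0$, given a $3$-uniform hypergraph and an integer $s$, it is $\NP$-hard to distinguish the case that some $s$ vertices miss no edge from the case that any $s$ vertices miss at least a $1/8-\xi$ fraction of the edges.
\end{theorem}

To treat both objectives at once, let a point at squared distance $y$ from its center pay $f(y)$. Thus $f(y)=\sqrt y$ for $k$-median and $f(y)=y$ for $k$-means, and $\OPT$ refers to the chosen objective. Put $\gamma=f(z)-f(z-1)$.

\begin{theorem}\label{thm:hyper}
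Fix $z\ge2$ and $0<\xi\le1$. From a $z$-uniform hypergraph $H$ with $n$ vertices and $m$ edges, one can compute in polynomial time an integer $t$ and a set $\X$ of $N$ points such that the following hold for every integer $1\le s\le n$.
\begin{enumerate}
\item If $\tau(H)\le s$, then $\OPT(\X,st)\le f(z-1)\,N$.
\item If any $s$ vertices miss at least $\delta m$ edges, then $\OPT(\X,st)\ge\bigl(f(z-1)+\gamma\delta-\xi\bigr)N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta=\xi/(3z)$ and $t=\lceil8z^2n/\eta^5\rceil$. Form $H_t$ by replacing each vertex with $t$ copies, and each edge with the $t^z$ edges that contain one copy of each of its vertices. The set $\X$ consists of the $N=mt^z$ points $x_e=\sum_{v\in e}b_v$, where $e$ is an edge of $H_t$. Part 1 follows as before, because $\|x_e-b_u\|^2=z-1$ for $u\in e$.

For Part 2, take at most $st$ centers. Define the clusters $F_i$ and the set $S$ as before, and let $U$ be the number of edges of $H_t$ that $S$ misses. Call an edge $e$ with center $c$ \emph{bad} if $\|x_e-c\|<\sqrt z$ and $c_v>\eta$ for at least two vertices $v\in e$. A center with a bad edge has $\|c\|^2<4z$, so it has at most $8z^2/\eta^4$ pairs of coordinates above $\eta$. Each pair lies in at most $mt^{z-2}$ edges. The total number of bad edges is thus at most $nt\cdot(8z^2/\eta^4)\cdot mt^{z-2}\le\eta N$.

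Let $e$ be an edge with center $c$ that is not bad, and let $u\in e$ maximize $c_u$. Then either $\|x_e-c\|^2\ge z$, or else
\[
\|x_e-c\|^2\ =\ \|b_u-c\|^2+(z-1)-2\sum_{v\in e\setminus\{u\}}c_v\ \ge\ z-q_u-2z\eta ,
\]
where $q_u$ is defined from $c$ as in Fact~\ref{fact:share}. So $e$ pays at least $f(z)-\gamma q_u-2z\eta$. This is immediate for $k$-means and follows from Fact~\ref{fact:root} for $k$-median. A bad edge falls short of this bound by at most $f(z)\le z$. Summing, and applying Fact~\ref{fact:share} to each center, we find that the total cost is at least
\[
f(z)N-\gamma\sum_i\Delta(F_i)-3z\eta N\ \ge\ f(z-1)N+\gamma U-\xi N .
\]

It remains to show that $U\ge\delta N$. For this we use the pipage rounding of Ageev and Sviridenko~\cite{AS}. Enlarging $S$ cannot increase $U$, so assume $|S|=st$. Let $p_v$ be the fraction of the copies of $v$ that lie in $S$. Then $\sum_vp_v=s$ and $U=t^zg(p)$, where
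\[
g(p)=\sum_{e\in E(H)}\ \prod_{v\in e}(1-p_v).
\]
If $p$ has a fractional coordinate, then it has two, say $p_u$ and $p_v$. Replacing them with $p_u+\lambda$ and $p_v-\lambda$ turns $g$ into a polynomial in $\lambda$ of degree at most two whose $\lambda^2$ coefficient is not positive. By concavity, we can move $\lambda$ in one of the two directions until one of these coordinates reaches $0$ or $1$, and end with a value of $g$ that is no larger. Repeating this step leads to the indicator vector of a set of $s$ vertices. Hence $g(p)\ge\delta m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
Take the instances of Theorem~\ref{thm:dgkr} with $z=\lceil5\beta\rceil+1$ and error parameter $1/4$. We may assume $n\ge4\beta$. Put $\delta=1/(4D)$, apply Theorem~\ref{thm:hyper} with $\xi=\gamma\delta/2$, and let $k=\lfloor n/(4\beta)\rfloor\,t$.

In the first case $\tau(H)\le\lfloor n/(4\beta)\rfloor$, so $\OPT(\X,k)\le f(z-1)N$. In the second case $\tau(H)\ge3n/4$. Any vertex set becomes a cover after adding one vertex per missed edge, so any $\lfloor n/2\rfloor$ vertices miss at least $n/4\ge\delta m$ edges. Since $\beta k\le\lfloor n/2\rfloor\,t$, every set of at most $\beta k$ centers then costs at least $(f(z-1)+\gamma\delta/2)N$. So a $(1+\veps,\beta)$-approximation with $\veps<\gamma\delta/(2f(z-1))$ would distinguish the two cases.
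\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Apply Theorem~\ref{thm:hyper}, with $z=3$ and $\delta=1/8-\xi$, to the instances of Theorem~\ref{thm:ckl}. As $\xi\to0$, the ratio between the two bounds tends to
\[
1+\frac{\sqrt3-\sqrt2}{8\sqrt2}\ =\ 1.02809\ldots\ >\ 1.028 . \qedhere
\]
\end{proof}

\section{Conclusion}

Once the vertices are copied, the hardness of Euclidean $k$-median follows from one inequality relating the cost of a cluster to its maximum degree. The coefficients in that inequality cannot be improved: a star with $r$ edges costs $(1-o(1))r$, and a matching with $r$ edges costs $(\sqrt2-o(1))r$. A natural route to larger factors is therefore to prove larger coverage gaps for small $z$, which Theorem~\ref{thm:hyper} would transfer at once. It also remains to determine how fast the best $\veps$ in Theorem~\ref{thm:bicriteria} decays as $\beta$ grows.

\end{document}
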